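\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Stasss}{Standing Assumption}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\trans}{^{\intercal}}
\newcommand{\br}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title{BSDEs with diffusion constraint and viscous\\
Hamilton-Jacobi equations:\\ a short proof by least majorants}
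\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Cosso, Pham et Xing ont repr\'esent\'e une solution d'une \'equation de
Hamilton-Jacobi visqueuse \`a donn\'ees non born\'ees par la solution maximale
d'une EDSR contrainte. Cette note contient une preuve courte de leur
th\'eor\`eme, fond\'ee sur le plus petit majorant semi-continu
sup\'erieurement de toutes les solutions de l'EDSR.
\end{abstract}

\renewcommand{\abstractname}{Abstract}
\begin{abstract}
Cosso, Pham and Xing showed that the maximal solution of a backward stochastic
differential equation (BSDE) with diffusion constraint yields a viscosity
solution of a convex, superlinear viscous Hamilton-Jacobi equation with
unbounded data. We give a short proof of their theorem under the same
assumptions, existence of the maximal solution included. It rests on one
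object, the least upper semicontinuous function that dominates all solutions of
the BSDE. Only classical stochastic calculus is used: there is no penalization,
no dynamic programming principle, and no appeal to the theory of BSDEs or of
viscosity solutions.
\end{abstract}

\section{Introduction}

Fix a horizon $T>0$ and a dimension $d\geq1$. This note concerns the viscous
Hamilton-Jacobi (HJ) equation
\begin{equation}\label{VHJ}
\begin{cases}
-\partial_tu-\frac12\mathrm{tr}[\sigma\sigma\trans D_x^2u]-b\cdot D_xu
+F(x,u,\varrho\trans D_xu)=0&\text{on }[0,T)\times\R^d,\\
u(T,\cdot)=g&\text{on }\R^d,
\end{cases}
\end{equation}
with data $b\colon\R^d\to\R^d$, $\sigma,\varrho\colon\R^d\to\R^{d\times d}$,
$F\colon\R^d\times\R\times\R^d\to\R$ and $g\colon\R^d\to\R$. Cosso, Pham and
Xing \cite{CPX} found a Feynman-Kac formula for \eqref{VHJ} in which $\sigma$
may degenerate, $\varrho$ may differ from $\sigma$, and the data may be
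unbounded. Our purpose is to prove it in a simpler way. The hypotheses are
theirs.

\begin{Stasss}\label{ass}
\leavevmode
\begin{enumerate}
\item[\textup{(i)}] The maps $b,\sigma,\varrho$ are Lipschitz.
\item[\textup{(ii)}] $\|\varrho(x)\|\leq M_\varrho(1+|x|^{p_\varrho})$, where
$M_\varrho\geq0$ and $p_\varrho\in[0,1]$.
\item[\textup{(iii)}] $F(x,y,z)$ is Lipschitz in $y$, with a constant $L$
independent of $(x,z)$.
\item[\textup{(iv)}] $F$ is convex in $z$ and, for some $m_F,M_F>0$,
$q\geq p>1$ and $p_F,q_F\geq0$,
\[
-m_F\big(1+|x|^{p_F}-\tfrac1p|z|^p\big)\leq F(x,0,z)\leq
M_F\big(1+|x|^{q_F}+\tfrac1q|z|^q\big).
\]
\item[\textup{(v)}] The conjugate
$f(x,a,y):=-\inf_{z\in\R^d}[a\cdot z+F(x,y,z)]$ is continuous in $x$.
\item[\textup{(vi)}] $g$ is continuous and
$-m_g(1+|x|^{p_g})\leq g(x)\leq M_g(1+|x|^{q_g})$, where
$m_g,M_g,p_g,q_g\geq0$.
\item[\textup{(vii)}] The exponent $k:=q_F\vee p_g$ satisfies
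$k<(1-p_\varrho)q/(q-1)$ if $p_\varrho<1$, and $k=0$ if $p_\varrho=1$.
\end{enumerate}
\end{Stasss}

\begin{Remark}
In \cite{CPX} the constants in (iv) are written $m_F,M_F\geq0$. Their
positivity is implicit there: $F$ is taken to be superlinear, and
\cite[Lemma 2.2]{CPX} divides by both. It cannot be dropped, since $F\equiv0$
gives $f=+\infty$ for $a\neq0$, and the BSDE below then has no meaning.
\end{Remark}

We write $\br{x}=\sqrt{1+|x|^2}$ and $m=p_F\vee q_F\vee p_g\vee q_g$. A finite
convex function equals its biconjugate, so
\begin{equation}\label{dual}
F(x,y,z)=-\inf_{a\in\R^d}[a\cdot z+f(x,a,y)].
\end{equation}
For $a\in\R^d$ and a smooth function $\varphi(t,x)$, put
\[
\Lc^a\varphi=(b+\varrho a)\cdot D_x\varphi
+\tfrac12\mathrm{tr}[\sigma\sigma\trans D_x^2\varphi],\qquad
\Ac^a\varphi=\partial_t\varphi+\Lc^a\varphi+f(x,a,\varphi).
\]
By \eqref{dual}, the equation in \eqref{VHJ} is the Bellman equation
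$-\Ac u=0$, where
\[
\Ac\varphi:=\inf_{a\in\R^d}\Ac^a\varphi
=\partial_t\varphi+\Lc^0\varphi-F(x,\varphi,\varrho\trans D_x\varphi).
\]

The representation replaces the control $a$ by a Brownian path. Let $W$ and $B$
be independent $d$-dimensional Brownian motions. For $(t,x,a)$ in
$\Dc:=[0,T]\times\R^d\times\R^d$, the forward system is
\begin{equation}\label{FSDE}
\begin{cases}
X_s=x+\int_t^s\big(b(X_r)+\varrho(X_r)I_r\big)dr+\int_t^s\sigma(X_r)dW_r,\\
I_s=a+B_s-B_t,
\end{cases}
\end{equation}
and the \emph{BSDE with diffusion constraint} is
\begin{gather}
Y_s=g(X_T)+\int_s^Tf(X_r,I_r,Y_r)dr-(K_T-K_s)
-\int_s^T(Z_rdW_r+V_rdB_r),\label{BSDE}\\
V=0\qquad ds\otimes d\P\text{-a.e.},\label{constraint}
\end{gather}
for $t\leq s\leq T$, with $K$ nondecreasing. The precise notions of maximal
solution and viscosity solution are in Definitions \ref{D:max} and
\ref{D:visc}. The following statement contains \cite[Theorem 1.1]{CPX}, along
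with the existence and uniqueness result on which that theorem relies.

\begin{Theorem}\label{T:main}
For each $(t,x,a)\in\Dc$, the problem \eqref{BSDE}-\eqref{constraint} has a
unique maximal solution. Its initial value $u(t,x):=Y_t^{t,x,a}$ does not
depend on $a$. There is a constant $C$ with
\begin{equation}\label{growth}
|u(t,x)|\leq C\big(1+|x|^{p_F\vee q_F\vee p_g\vee q_g}\big)
\quad\text{on }[0,T]\times\R^d,
\end{equation}
and $u$ is a viscosity solution of \eqref{VHJ}. Moreover, $u$ is upper
semicontinuous (usc), and $Y_s^{t,x,a}=u(s,X_s^{t,x,a})$ a.s.\ for each
$s\in[t,T]$.
\end{Theorem}

The idea of the proof is the following. The constraint says that $Y$, suitably
compensated, is a submartingale whichever constant drift is given to $B$. Let
$v$ be the least usc function such that $Y_s\leq v(s,X_s,I_s)$ for all
solutions $Y$ from all starting points. An average of $v$ along the drifted
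diffusion is again such a function, so it lies above $v$. Hence $v(s,X_s,I_s)$
has the same submartingale property, and is itself the maximal solution. A
large drift over a short time shows that $v$ does not depend on $a$. The
subsolution inequality then follows from It\^o's formula, and the supersolution
inequality from maximality.

\begin{Remark}[Earlier proofs]
The proof in \cite{CPX} follows the scheme of Kharroubi and Pham \cite{KP}. It
solves penalized BSDEs, derives a dual control formula for them, bounds their
four components uniformly, and applies Peng's monotonic limit theorem
\cite{Peng}. It then links the penalized BSDEs to semilinear PDEs through
\cite{PP}, with a change of variables when $p_\varrho=1$, and passes to the
limit in the viscosity sense. Both the independence of $a$ and the limit
equation are concluded by adapting arguments of \cite{KP}.

Other accounts of the randomization method, such as \cite{CC,CGT} for Brownian
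randomization and the survey \cite{Fuhrman}, also start from penalization. In
this literature the variable $a$ is removed either by viscosity arguments or by
identifying $Y_t$ with the value of the original control problem. The PDE can
also be reached through a randomized dynamic programming principle \cite{BCC}.
The proof below needs none of these steps.
\end{Remark}

\begin{Remark}[Sources of the ideas]
{\bf 1.} Lemma \ref{L:submart} is an elementary case of the argument behind
optional decomposition and duality for constrained BSDEs; see
\cite{EKQ,CKS,BPT}. That classical subsolutions of \eqref{VHJ} produce
solutions of \eqref{BSDE}-\eqref{constraint} is observed in
\cite[Remark 1.4]{CPX}.

{\bf 2.} The reduction of an infimum of usc functions to a countable one is
borrowed from the stochastic Perron method of Bayraktar and S\^{\i}rbu
\cite{BS}. The local perturbation in Section \ref{SS:visc} is that of Perron's
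method \cite{Ishii,BS}. The large drift in Section \ref{SS:inv} is the
face-lifting argument, used for constrained BSDEs by Bouchard, Elie and Moreau
\cite{BEM}.

{\bf 3.} Extremal supersolutions of BSDEs are built as envelopes of processes
in \cite{DHK}. In \cite{BS}, two envelopes of functions enclose the value and
are identified by a PDE comparison principle. What we have not seen elsewhere
is the use of the least usc majorant of the solution processes (Propositions
\ref{P:least} and \ref{P:mean}). It gives existence, Markov structure and
semicontinuity together, and requires no comparison principle.
\end{Remark}

\section{The constrained BSDE and its least majorant}\label{S:BSDE}

Let $\F^t=(\Fc_s^t)_{t\leq s\leq T}$ be the augmented filtration generated by
the increments of $(W,B)$ after time $t$.\footnote{If $\sigma=0$ one may use
the filtration of $B$ alone, as in \cite{CPX}. It suffices to delete $W$ and
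$Z$ throughout.} We use three spaces of $\F^t$-adapted processes on $[t,T]$:
\begin{itemize}
\item $\mathbb S^2$: real c\`adl\`ag $Y$ with $\E[\sup_s|Y_s|^2]<\infty$;
\item $\mathbb H^2$: predictable $\R^d$-valued $Z$ with
$\E\int_t^T|Z_s|^2ds<\infty$;
\item $\mathbb K^2$: predictable nondecreasing $K\in\mathbb S^2$ with $K_t=0$.
\end{itemize}
The filtration is Brownian, so adapted c\`adl\`ag processes are automatically
predictable. The letter $C$ denotes a constant that may vary from line to line.

For a \emph{constant} vector $\nu\in\R^d$, let
$d\P^\nu=\exp(\nu\cdot B_T-\frac12|\nu|^2T)\,d\P$, with expectation $\E^\nu$.
By Girsanov's theorem, $W$ and $B_s^\nu:=B_s-\nu s$ are independent Brownian
motions under $\P^\nu$. The density is square integrable, so
$L^2(\P)\subset L^1(\P^\nu)$.

Besides It\^o's formula and the basic theory of SDEs with Lipschitz
coefficients, we use the following textbook facts; see
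\cite[Chapters II, IV, V]{RY} and \cite[Chapters VI, VII]{DM}.
\begin{enumerate}
\item[(A)] A continuous local martingale $M$ that starts at $0$ and has
quadratic variation at most $c$ satisfies
$\P(\sup_s|M_s|\geq r)\leq2e^{-r^2/(2c)}$ for $r>0$.
\item[(B)] A submartingale whose mean is right-continuous in time has a
c\`adl\`ag modification.
\item[(C)] (Doob-Meyer decomposition and martingale representation.) A process
has at most one decomposition into a local martingale and a predictable finite
variation process $A$ starting at $0$. For a c\`adl\`ag submartingale, $A$ is
nondecreasing. Every $\P$-submartingale $S\in\mathbb S^2$ satisfies
$dS=dA+ZdW+VdB$ with $A\in\mathbb K^2$ and $Z,V\in\mathbb H^2$.
\end{enumerate}

We begin with the forward system. For $\xi=(t,x,a)\in\Dc$ we write
$\Xi^\xi_s=(s,X_s^\xi,I_s^\xi)$ if $s\geq t$, and $\Xi_s^\xi=\xi$ if $s<t$. The
superscript is dropped when $\xi$ is fixed.

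\begin{Lemma}\label{L:forward}
The system \eqref{FSDE} has a unique solution. Under each $\P^\nu$ the
processes $\Xi^\xi$ form a Markov family, and $\xi\mapsto\Xi^\xi$ is continuous
in probability for the uniform norm on paths. Given $j,c\geq0$, there is $C$
such that, for all $\xi\in\Dc$, $\nu\in\R^d$ and $\theta\in[t,T]$,
\begin{equation}\label{moment}
\E^\nu\Big[\sup_{t\leq s\leq\theta}\br{X_s}^je^{c|I_s|}\Big]
\leq C\br{x}^je^{C(|a|+|\nu|(\theta-t))}.
\end{equation}
\end{Lemma}

\begin{proof}
The coefficients are locally Lipschitz, so there is a unique solution up to
explosion. The gradient and Hessian of $\log\br{x}$ are $O(\br{x}^{-1})$ and
$O(\br{x}^{-2})$, while $b,\sigma,\varrho$ are $O(\br{x})$. Before explosion,
It\^o's formula therefore gives
\[
\log\br{X_s}\leq\log\br{x}+C\int_t^s(1+|I_r|)dr+M_s,
\]
where $M$ is a $dW$-integral with integrand bounded by $C$. This excludes
explosion. Since $I_r=a+\nu(r-t)+B_r^\nu-B_t^\nu$, it also shows that, for
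$s\leq\theta$,
\[
j\log\frac{\br{X_s}}{\br{x}}+c|I_s|\leq
C\Big(1+|a|+|\nu|(\theta-t)+\sup_r|B_r^\nu-B_t^\nu|+\sup_r|M_r|\Big).
\]
By (A), each exponential moment of the two suprema under $\P^\nu$ is bounded
independently of $\xi$ and $\nu$. This proves \eqref{moment}.

Under $\P^\nu$, the pair $(X,I)$ solves an SDE driven by $(W,B^\nu)$. If its
coefficients are cut off outside a large ball, they become Lipschitz, and the
Markov property and continuity in $\xi$ are classical. Both pass to the limit,
because by \eqref{moment} the probability of leaving the ball tends to $0$ as
the radius grows, locally uniformly in $\xi$.
\end{proof}

Call a function $w$ on $\Dc$ \emph{moderate} if
$|w(t,x,a)|\leq C\br{x}^me^{C|a|}$ for some $C$. By \eqref{moment},
$\sup_s|w(\Xi_s^\xi)|$ is then bounded in $L^2(\P^\nu)$, locally uniformly in
$\xi$.

\begin{Lemma}\label{L:f}
The function $f$ is $L$-Lipschitz in $y$, and $f(x,a,0)$ is moderate. Both $f$
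and $F$ are jointly continuous.
\end{Lemma}

\begin{proof}
Taking conjugates in (iii) and (iv) gives the Lipschitz property and, for some
$c>0$,
\[
c|a|^{q/(q-1)}-C\br{x}^{q_F}\leq f(x,a,0)\leq
C\big(\br{x}^{p_F}+|a|^{p/(p-1)}\big).
\]
Being locally bounded and convex in $a$, the function $f$ is locally Lipschitz
in $a$, locally uniformly in $(x,y)$. With (v), it is jointly continuous. By
the lower bound, for $(x,y,z)$ in a bounded set the infimum in \eqref{dual} can
be taken over a fixed compact set. Hence $F$ is continuous.
\end{proof}

\begin{Definition}\label{D:max}
A \emph{solution} from $\xi\in\Dc$ is a quadruple
$(Y,Z,V,K)\in\mathbb S^2\times\mathbb H^2\times\mathbb H^2\times\mathbb K^2$
satisfying \eqref{BSDE}-\eqref{constraint}. We denote by $\Yc(\xi)$ the set of
first components of such solutions. A solution is \emph{maximal} if $Y\geq Y'$
on $[t,T]$ for all $Y'\in\Yc(\xi)$.
\end{Definition}

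By (C), $Y$ determines $(Z,V,K)$, so there is at most one maximal solution.

Discounting makes the generator monotone. For $\xi=(t,x,a)$ and a process $Y$
on $[t,T]$, set
\[
h(\xi,y)=e^{-Lt}\big(f(x,a,y)+Ly\big),\qquad
S_s^Y=e^{-Ls}Y_s+\int_t^sh(\Xi_r,Y_r)dr.
\]
The function $h$ is continuous and \emph{nondecreasing in $y$}, and
$h(\cdot,w(\cdot))$ is moderate whenever $w$ is. Equation \eqref{BSDE} is
equivalent to
\begin{equation}\label{dS}
Y_T=g(X_T),\qquad dS_s^Y=e^{-Ls}(dK_s+Z_sdW_s+V_sdB_s).
\end{equation}

\begin{Lemma}\label{L:submart}
Let $Y\in\mathbb S^2$ with $Y_T=g(X_T)$. Then $Y\in\Yc(\xi)$ if and only if
$S^Y$ is a $\P^\nu$-submartingale for every $\nu\in\R^d$.
\end{Lemma}

\begin{proof}
Suppose \eqref{dS} holds with $V=0$. The $dW$-integral is a $\P^\nu$-local
martingale whose supremum lies in $L^2(\P)\subset L^1(\P^\nu)$, hence a
$\P^\nu$-martingale. So $S^Y$ is a $\P^\nu$-submartingale.

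Conversely, $S^Y\in\mathbb S^2$, so (C) under $\P$ gives \eqref{dS} with
$Z,V\in\mathbb H^2$ and $K\in\mathbb K^2$. Under $\P^\nu$ the predictable
finite variation part of $dS^Y$ is $e^{-Ls}(dK_s+\nu\cdot V_s\,ds)$, and it
must be nonnegative. Thus, almost surely, $K_s+\nu\cdot\int_t^sV_rdr\geq0$ for
all $s$ and all $\nu\in\mathbb Z^d$. This forces $\int_t^sV_rdr=0$ for all $s$,
which is \eqref{constraint}.
\end{proof}

If $\varphi\in C^{1,2}$, It\^o's formula shows that $Y_s=\varphi(s,X_s)$
satisfies the differential relation in \eqref{dS} with
\begin{equation}\label{ito}
dK_s=\Ac^{I_s}\varphi(s,X_s)\,ds,\qquad
Z_s=(\sigma\trans D_x\varphi)(s,X_s),\qquad V_s=0.
\end{equation}
We use this to exhibit some solutions. It is the only place where (ii) and
(vii) are needed.

\begin{Lemma}\label{L:barrier}
Let $\chi\in C_c^2(\R^d)$ be such that
$\phi(x):=\chi(x)-2m_g\br{x}^k\leq g(x)$ on $\R^d$; for instance, $\chi=0$.
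There is a continuous function $\psi$ on $[0,T]\times\R^d$, with
$\psi(T,\cdot)=\phi$ and $|\psi|\leq C\br{x}^k$, such that
\[
\psi(s,X_s)1_{\{s<T\}}+g(X_T)1_{\{s=T\}},\qquad t\leq s\leq T,
\]
belongs to $\Yc(\xi)$ for every $\xi\in\Dc$.
\end{Lemma}

\begin{proof}
For $\lambda,N\geq0$, let
\[
\psi=\phi(x)-\big(e^{\lambda(T-t)}-1\big)\big(\br{x}^k+N\big),\qquad
R=e^{\lambda(T-t)}\big(\br{x}^k+N\big).
\]
Then $\partial_t\psi=\lambda R$. Since $b$ and $\sigma$ grow at most linearly,
$|\psi|+|\Lc^0\psi|\leq CR$ with $C$ independent of $\lambda$ and $N$. As
$F(x,y,z)\leq L|y|+M_F(2\br{x}^k+|z|^q)$, we get
\[
\Ac\psi\geq(\lambda-C_0)R-M_F|\varrho\trans D_x\psi|^q,
\]
with $C_0$ independent of $\lambda$ and $N$. Fix $\lambda=C_0+1$, and note that
$D_x\psi$ does not involve $N$. If $k=0$, it vanishes for large $|x|$. If
$k>0$, then
$|\varrho\trans D_x\psi|^q\leq C\br{x}^{(k-1+p_\varrho)q}$, and (vii) says
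precisely that $(k-1+p_\varrho)q<k$. In both cases we can choose $N$ so that
$M_F|\varrho\trans D_x\psi|^q\leq\br{x}^k+N\leq R$. Then $\Ac\psi\geq0$.

Let $t<T$, the case $t=T$ being trivial. Define $Z,V,K$ by \eqref{ito} with
$\varphi=\psi$, and add to $K$ the jump $g(X_T)-\phi(X_T)\geq0$ at time $T$.
Then $K$ is nondecreasing and \eqref{dS} holds. Square integrability follows
from \eqref{moment}.
\end{proof}

We come to the main construction.

\begin{Definition}
A \emph{majorant} is a usc function $w\colon\Dc\to\R$ such that
\[
Y_s\leq w(\Xi_s^\xi)\quad\text{a.s.},\qquad
\text{for all }\xi=(t,x,a)\in\Dc,\ Y\in\Yc(\xi),\ s\in[t,T].
\]
\end{Definition}

\begin{Proposition}\label{P:least}
There is a least majorant $v$. It is moderate, and $v(t,x,a)\geq\psi(t,x)$ for
each function $\psi$ of Lemma \ref{L:barrier}.
\end{Proposition}

\begin{proof}
We first find one majorant. Fix $Y\in\Yc(\xi)$ and $s\in[t,T]$, and let
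$\Gamma=|g(X_T)|+\int_s^T|f(X_r,I_r,0)|dr$. Since
$f(x,a,y)+Ly\leq f(x,a,0)+2Ly^+$, the $\P$-submartingale property of $S^Y$
gives
\[
Y_r^+\leq\E\Big[\Gamma+2L\int_r^TY_l^+dl\,\Big|\,\Fc_r^t\Big],
\qquad s\leq r\leq T.
\]
Gronwall's lemma, applied to $r\mapsto\E[1_AY_r^+]$ for each $A\in\Fc_s^t$,
yields $Y_s\leq e^{2LT}\E[\Gamma\,|\,\Fc_s^t]$. By the Markov property and
\eqref{moment}, this is at most $C\br{X_s}^me^{C|I_s|}$, with $C$ independent
of $\xi$, $Y$ and $s$. So $C\br{x}^me^{C|a|}$ is a majorant.

Let $v$ be the pointwise infimum of all majorants. Taking $s=t$ and the
solutions of Lemma \ref{L:barrier} shows that $v\geq\psi$. Hence $v$ is finite,
usc and moderate. The set $\{(\xi,y):v(\xi)<y\}\subset\Dc\times\R$ is the union
of the open sets $\{(\xi,y):w(\xi)<y\}$ over all majorants $w$. By the
Lindel\"of property, countably many of them suffice. Thus $v$ is the infimum of
countably many majorants, and is therefore a majorant.
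\end{proof}

\begin{Proposition}\label{P:mean}
We have $v(T,x,a)=g(x)$. For all $\xi=(t,x,a)\in\Dc$, $\theta\in[t,T]$ and
$\nu\in\R^d$,
\begin{equation}\label{mean}
v(\xi)\leq e^{Lt}\,\E^\nu\Big[e^{-L\theta}v(\Xi_\theta^\xi)
+\int_t^\theta h\big(\Xi_r^\xi,v(\Xi_r^\xi)\big)dr\Big].
\end{equation}
\end{Proposition}

\begin{proof}
Fix $\theta$ and $\nu$. Define $w(\xi)$ as the right-hand side of \eqref{mean}
if $t\leq\theta$, and as $v(\xi)$ if $t\geq\theta$. The two formulas agree at
$t=\theta$. It suffices to show that $w$ is a majorant.

Let $\xi_n\to\xi$ in $\{t\leq\theta\}$. By Lemma \ref{L:forward}, each
subsequence has a further subsequence along which $\Xi^{\xi_n}\to\Xi^\xi$
uniformly, a.s. Denote by $G^\xi$ the random variable in brackets in
\eqref{mean}. The functions $v$ and $h(\cdot,v(\cdot))$ are usc and moderate.
Hence, along that subsequence, $\limsup_nG^{\xi_n}\leq G^\xi$ a.s., and
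$(G^{\xi_n})$ is bounded in $L^2(\P^\nu)$. Fatou's lemma for uniformly
integrable sequences gives $\limsup_nw(\xi_n)\leq w(\xi)$. So $w$ is usc on
each of the closed sets $\{t\leq\theta\}$ and $\{t\geq\theta\}$, hence on
$\Dc$.

Now let $Y\in\Yc(\xi)$ and $s\in[t,T]$. If $s\geq\theta$, then
$Y_s\leq v(\Xi_s)=w(\Xi_s)$. If $s<\theta$, we use in turn Lemma
\ref{L:submart}, the bound $Y_r\leq v(\Xi_r)$ with the monotonicity of $h$, and
the Markov property:
\begin{align*}
e^{-Ls}Y_s
&\leq\E^\nu\Big[e^{-L\theta}Y_\theta+\int_s^\theta h(\Xi_r,Y_r)dr
\,\Big|\,\Fc_s^t\Big]\\
&\leq\E^\nu\Big[e^{-L\theta}v(\Xi_\theta)
+\int_s^\theta h\big(\Xi_r,v(\Xi_r)\big)dr\,\Big|\,\Fc_s^t\Big]
=e^{-Ls}w(\Xi_s).
\end{align*}
So $w$ is a majorant, and \eqref{mean} follows.

When $\theta=T$, the same argument applies with $g(X_T)$ in place of
$v(\Xi_T)$, since $Y_T=g(X_T)$. It produces a majorant equal to $g$ at $t=T$,
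so $v(T,x,a)\leq g(x)$. The opposite inequality holds because
$g(x)\in\Yc(T,x,a)$.
\end{proof}

\begin{Theorem}\label{T:Y}
For each $\xi\in\Dc$, the process $(v(\Xi_s^\xi))_{t\leq s\leq T}$ has a
c\`adl\`ag modification $Y^\xi$, which is the first component of the unique
maximal solution of \eqref{BSDE}-\eqref{constraint}. In particular,
$Y_t^\xi=v(\xi)$.
\end{Theorem}

\begin{proof}
Let $U_s=v(\Xi_s)$. Both $U$ and $S^U$ are dominated by a variable in
$L^2(\P)$. By \eqref{mean} and the Markov property, $S^U$ is a submartingale
under every $\P^\nu$. Its paths are usc, so by Fatou's lemma the nondecreasing
function $s\mapsto\E[S_s^U]$ is usc, hence right-continuous. By (B), $S^U$ has
a c\`adl\`ag modification. Therefore $U$ has a modification
$Y\in\mathbb S^2$, and $Y_T=g(X_T)$. By Fubini's theorem $S^Y$ is a
modification of $S^U$, so Lemma \ref{L:submart} gives $Y\in\Yc(\xi)$. Since $v$
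is a majorant and paths are right-continuous, $Y$ dominates every element of
$\Yc(\xi)$.
\end{proof}

\section{The Feynman-Kac formula}\label{S:FK}

It remains to show that $v$ does not depend on $a$ and solves \eqref{VHJ}. For
a locally bounded function $u$ and $(t,x)\in[0,T]\times\R^d$, let $u^*(t,x)$
and $u_*(t,x)$ be the semicontinuous envelopes, that is, the upper and lower
limits of $u(t',x')$ as $(t',x')\to(t,x)$ with $t'<T$.

\begin{Definition}\label{D:visc}
A locally bounded function $u$ is a \emph{viscosity solution} of \eqref{VHJ} if
$u^*(T,\cdot)\leq g\leq u_*(T,\cdot)$ and, for all
$\varphi\in C^{1,2}([0,T]\times\R^d)$ and $(t,x)\in[0,T)\times\R^d$:
\begin{enumerate}
\item[\textup{(i)}] if $\varphi\geq u^*$ with equality at $(t,x)$, then
$\Ac\varphi(t,x)\geq0$;
\item[\textup{(ii)}] if $\varphi\leq u_*$ with equality at $(t,x)$, then
$\Ac\varphi(t,x)\leq0$.
\end{enumerate}
\end{Definition}

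This is \cite[Definition 3.1]{CPX}, with a constant added to the test function
so that it touches the envelope.

\subsection{Independence of the initial control}\label{SS:inv}

\begin{Proposition}\label{P:inv}
The value $v(t,x,a)$ does not depend on $a$.
\end{Proposition}

\begin{proof}
For $t=T$ this is part of Proposition \ref{P:mean}. Let $t<T$, $\xi=(t,x,a)$
and $\xi'=(t,x,a')$. For small $\eps>0$, apply \eqref{mean} at $\xi$ with
\[
\theta=t+\eps,\qquad\nu=(a'-a)/\eps.
\]
Since $|\nu|(\theta-t)=|a'-a|$, the bound \eqref{moment} is uniform in $\eps$.
Hence the integral in \eqref{mean} contributes $O(\eps)$, while
$\E^\nu|v(\Xi_\theta)|^2\leq C$ and $\E^\nu|X_\theta-x|^2\leq C\eps$. Also
$I_\theta=a'+B_\theta^\nu-B_t^\nu$, so
$\E^\nu|\Xi_\theta-\xi'|^2\leq C\eps$.

Given $\delta>0$, we have $v\leq v(\xi')+\delta$ on a neighbourhood of $\xi'$.
The $\P^\nu$-probability that $\Xi_\theta$ lies outside it tends to $0$ with
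$\eps$. The Cauchy-Schwarz inequality then gives
$\limsup_{\eps\to0}\E^\nu[v(\Xi_\theta)]\leq v(\xi')+\delta$. Thus \eqref{mean}
yields $v(\xi)\leq v(\xi')$, and equality follows by symmetry.
\end{proof}

\subsection{From maximality to the viscous HJ equation}\label{SS:visc}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Theorem \ref{T:Y} and Proposition \ref{P:inv}, the maximal solution exists,
is unique, and satisfies $Y_s^\xi=u(s,X_s^\xi)$ a.s.\ for each $s$, where
$u(t,x):=v(t,x,0)$. The function $u$ is usc, and it satisfies \eqref{growth}
because $v$ is moderate. Taking limits from the right along rational times, we
obtain, almost surely,
\begin{equation}\label{sandwich}
u_*(s,X_s^\xi)\leq Y_s^\xi\leq u(s,X_s^\xi)\qquad\text{for all }s\in[t,T).
\end{equation}
We now check Definition \ref{D:visc}.

\medskip\noindent\textbf{Terminal condition.}
As $u$ is usc, $u^*(T,\cdot)\leq u(T,\cdot)=g$. By Proposition \ref{P:least},
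$u_*(T,\cdot)\geq\phi$ for every $\phi$ as in Lemma \ref{L:barrier}. The
function $g+2m_g\br{\cdot}^k$ is continuous and nonnegative, so it is the
pointwise supremum of the functions $\chi\in C_c^2(\R^d)$ below it. Hence the
supremum of these $\phi$ is $g$, and $u_*(T,\cdot)\geq g$.

\medskip\noindent\textbf{Subsolution property.}
On $[0,T)\times\R^d$ we have $u^*=u$. Let $\varphi$ and $(t,x)$ be as in
Definition \ref{D:visc}(i), and suppose that $\Ac^a\varphi(t,x)<0$ for some
$a$. Choose a ball around $\xi=(t,x,a)$, of radius less than $T-t$, on which
the continuous function $(s,x',a')\mapsto\Ac^{a'}\varphi(s,x')$ is negative.
Let $\tau\in(t,T)$ be the exit time of $\Xi^\xi$ from this ball. Put $Y=Y^\xi$
and $\Phi_s=\varphi(s,X_s)$. By \eqref{sandwich} and the monotonicity of $h$,
we have $S^Y\leq S^\Phi$ on $[t,\tau]$, with equality at time $t$. Optional
sampling and \eqref{ito} give
\[
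0\leq\E[S_\tau^Y-S_t^Y]\leq\E[S_\tau^\Phi-S_t^\Phi]
=\E\int_t^\tau e^{-Ls}\Ac^{I_s}\varphi(s,X_s)\,ds<0,
\]
a contradiction.

\medskip\noindent\textbf{Supersolution property.}
Let $\varphi\leq u_*$ with equality at $(t_0,x_0)$, $t_0<T$, and suppose that
$\Ac\varphi(t_0,x_0)>0$. For $0<\eta<(T-t_0)^2$, define on $[0,T]\times\R^d$
\[
\varphi_\eta(t,x)=\varphi(t,x)+\eta-|t-t_0|^2-|x-x_0|^4,\qquad
Q=\{\varphi_\eta>\varphi\}.
\]
The set $Q$ is a relatively open neighbourhood of $(t_0,x_0)$ that shrinks to
this point as $\eta\to0$. Since $F$ is continuous, we can fix $\eta$ so small
that $\Ac\varphi_\eta\geq0$ on $Q$.

Take $(t,x)\in Q$. Let $(Y,Z,0,K)$ be the maximal solution from $(t,x,0)$, and
let $\tau\in(t,T)$ be the exit time of $(s,X_s)$ from $Q$. By \eqref{sandwich},
\[
J:=Y_\tau-\varphi_\eta(\tau,X_\tau)\geq(u_*-\varphi)(\tau,X_\tau)\geq0.
\]
We follow $\varphi_\eta$ until $\tau$ and then jump up to $Y$:
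\begin{align*}
\hat Y_s&=\varphi_\eta(s,X_s)1_{\{s<\tau\}}+Y_s1_{\{s\geq\tau\}},\\
\hat Z_s&=(\sigma\trans D_x\varphi_\eta)(s,X_s)1_{\{s\leq\tau\}}
+Z_s1_{\{s>\tau\}},\\
\hat K_s&=\int_t^{s\wedge\tau}\Ac^{I_r}\varphi_\eta(r,X_r)\,dr
+(J+K_s-K_\tau)1_{\{s\geq\tau\}}.
\end{align*}
By \eqref{ito}, $(\hat Y,\hat Z,0,\hat K)$ satisfies \eqref{BSDE}, and $\hat K$
is nondecreasing. Square integrability follows from the boundedness of $Q$ and
\eqref{moment}. So $\hat Y\in\Yc(t,x,0)$, and maximality gives
$\varphi_\eta(t,x)=\hat Y_t\leq Y_t=u(t,x)$. As this holds throughout $Q$,
\[
u_*(t_0,x_0)\geq\varphi_\eta(t_0,x_0)=u_*(t_0,x_0)+\eta,
\]
a contradiction.
\end{proof}

\begin{Remark}
The last step treats all controls $a\in\R^d$ at once. In the arXiv version of
\cite{CPX}, the argument goes instead through the Bellman equation with
controls restricted to $|a|\leq r$, for every $r>0$. The function $u$ is a
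subsolution of these equations, but it need not be a supersolution. For
example, let $d=1$, $b=\sigma=0$, $\varrho=1$, $F=z^2/2$ and $g(x)=x$. The
solution of \eqref{VHJ}, which is unique among functions of linear growth
\cite{DL}, is $u=x-(T-t)/2$. For $r<1$,
\[
-\partial_tu-\inf_{|a|\leq r}\big[aD_xu+\tfrac12a^2\big]=-\tfrac12(1-r)^2<0.
\]
As the proof above shows, the theorem itself is unaffected.
\end{Remark}

\end{document}
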